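\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\nt}{\lfloor nt\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Empirical Processes of Long Memory Stochastic Volatility:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sequential empirical process of a long memory stochastic volatility time series with leverage, indexed by a class of functions, is considered. It is shown that, after subtraction of finitely many Hermite terms, this process satisfies a functional central limit theorem if and only if the class is Donsker for independent data. The non-central limit theorem holds if and only if the empirical process of independent data is of smaller order than the leading Hermite term. All values of the memory parameter are covered, and nothing is assumed about the volatility function or the noise. As an application, the Wilcoxon change-point statistic is expanded to order $n^{3/2}$. Under symmetric noise and a continuous marginal law, the Wilcoxon test for a change in the mean has the same null limit as for independent observations.
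\end{abstract}

\noindent{\it Keywords:} long memory stochastic volatility; Donsker class; reduction principle; Poisson embedding; change-point tests

\section{Introduction}

Financial returns show little correlation, while their magnitudes remain correlated over long periods. The long memory stochastic volatility (LMSV) model of \cite{BCL} reproduces this behavior. We use the version of Betken and Kulik \cite{BK}:
\[
X_j=\sigma(Y_j)\varepsilon_j,\qquad Y_j=\sum_{k=1}^\infty c_k\eta_{j-k},\qquad j\in\Z,
\]
where
\begin{itemize}
\item the vectors $(\eta_j,\varepsilon_j)$ are i.i.d.\ and $\eta_0$ is standard normal;
\item $\sum_kc_k^2=1$ and $\gamma(k)=\Cov(Y_0,Y_k)=k^{-D}L(k)$ for $k\ge1$, with $D\in(0,1)$ and $L$ slowly varying;
\item $\sigma$ is measurable.
\end{itemize}
These are our only model assumptions. The joint law of $\eta_0$ and $\varepsilon_0$ is otherwise arbitrary, so leverage is allowed, and no moment or tail condition is imposed.

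\subsection{Empirical processes under long memory}

For subordinated Gaussian sequences, Dehling and Taqqu \cite{DT} reduced the sequential empirical process to its first Hermite term when $mD<1$, where $m$ is the Hermite rank. This is the basis of the Wilcoxon change-point test in \cite{DRT}; see \cite{DRW} for other kernels. Cs\"org\H{o} and Mielniczuk \cite{CM} obtained a Gaussian limit for the one-parameter process when $\sum_k|\gamma(k)|^m<\infty$. Expansions of higher order go back to Ho and Hsing \cite{HH} and Koul and Surgailis \cite{KS}. Betken and D\"uker \cite{BD} proved that the remainder in the sequential expansion has a Gaussian limit, provided that $1/D$ is not an integer and the marginal distribution function is continuous and strictly increasing.

These results concern indicators of half-lines. Classes of functions were treated by Arcones \cite{Ar} and Buchsteiner \cite{Bu}. The latter proved the reduction principle under polynomial growth of bracketing numbers and higher moment conditions. For a single function, the functional Breuer--Major theorem has recently been obtained under finite variance alone \cite{MPZ,MZ,BH}. The papers on Gaussian subordination do not require a one-sided linear representation of $Y_j$, and \cite{Ar,Bu} allow vectors. The one-sided representation is part of the LMSV model, and our proof uses it.

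\subsection{Empirical processes for LMSV}

Theorem 3.3 of \cite{BK} is a non-central limit theorem for the sequential empirical distribution function of $\psi(X_j)$. It requires an integrability condition on the derivative of $u\mapsto P(\psi(u\varepsilon_1)\le x)$, as well as $m_\sigma D<1$, where $m_\sigma$ is the Hermite rank of the indicators $1_{\{\sigma(\cdot)\le x\}}$. The resulting limit of the Wilcoxon statistic can be zero, as it is for a change in the mean under normal noise. Tail empirical processes were studied later in \cite{BGK}.

We identify exactly the classes of functions for which such limit theorems hold. Our findings are the following.
\begin{itemize}
\item[A:] The Hermite expansion holds with a Gaussian remainder of order $\sqrt n$ precisely for the Donsker classes; see Theorem \ref{thm:main}(a).
\item[B:] The non-central limit theorem holds precisely when the empirical process of independent data is negligible at the long memory scale; see Theorem \ref{thm:main}(b). Some classes that are not Donsker qualify.
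\item[C:] For half-lines, both hypotheses of \cite[Theorem 3.3]{BK} are removed, and there is a limit theorem for every $D$ and every rank; see Corollary \ref{cor:edf}.
\item[D:] The Wilcoxon statistic is governed by a bivariate Hermite rank, and long memory may have no effect on it; see Corollary \ref{cor:wil} and Section \ref{sec:mean}.
\end{itemize}

An arbitrary Donsker class comes with no entropy bound that would allow chaining. Instead, we embed the observations in a Poisson process and compare them with an independent sample by optional sampling. The embedding is the soft local time construction of Popov and Teixeira \cite{PT}; see also \cite{Ts}. It was used in \cite{BGP} to compare Markov chains with independent sequences. Smoothing by conditioning on the past is taken from \cite{HH}, and its combination with hypercontractivity and arithmetic subsequences appears, for a single function, in \cite{MPZ}.

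Section \ref{sec:prel} lists the known results that we use. Section \ref{sec:main} contains the limit theorems and their proofs. Examples and self-normalization are discussed in Sections \ref{sec:ex} and \ref{sec:sn}. One technical lemma is proved in the supplement at the end.

\section{Preliminaries}\label{sec:prel}

\subsection{Subordinated Gaussian sequences}

Let $H_q$ be the $q$-th Hermite polynomial and $h_q=H_q/\sqrt{q!}$. Put
\[
\Sigma_q(k)=\sum_{j=1}^kH_q(Y_j),\qquad d_{n,q}^2=\Var\Sigma_q(n),\qquad
p=\max\Big\{q\ge1:\sum_k|\gamma(k)|^q=\infty\Big\}.
\]
Then $1\le p\le1/D$, and $q\le p$ whenever $qD<1$. Let $1\le q\le p$. The formula $d_{n,q}^2=q!\sum_{|k|<n}(n-|k|)\gamma(k)^q$ shows that $d_{n,q}$ is regularly varying with index $1-qD/2$ and that
\begin{equation}\label{eq:orders}
\sqrt n=o(d_{n,q}),\qquad d_{n,q+1}=o(d_{n,q}).
\end{equation}
If $qD<1$, then $d_{n,q}\sim\lambda_qn\gamma(n)^{q/2}$ with $\lambda_q^2=2q!/((1-qD)(2-qD))$. If $p=1/D$, then $d_{n,p}^2\sim2p!\,n\sum_{k=1}^n\gamma(k)^p$.

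We need two inequalities. By hypercontractivity, $\|A\|_\nu\le\nu^{q/2}\|A\|_2$ for $\nu\ge2$ and $A$ in the $q$-th Wiener chaos \cite[Chapter 5]{Ja}. Further, let $A(0)=0$ and $\|A(k)-A(i)\|_4\le M|k-i|^\chi$ for $i,k\le n$, where $\chi>1/4$. Then \cite[Theorem 10.2]{Bi} gives
\begin{equation}\label{eq:max}
P\Big(\max_{k\le n}|A(k)|>x\Big)\le C_\chi(Mn^\chi/x)^4 .
\end{equation}

For $1\le q\le p$ we have, in the uniform topology,
\begin{equation}\label{eq:herm}
d_{n,q}^{-1}\Sigma_q(\nt)\Rightarrow Z_q(t),\qquad t\in[0,1].
\end{equation}
If $qD<1$, then $Z_q$ is the Hermite process of order $q$, and the convergence is joint in all such $q$ \cite{Ta,BT}. If $q=p=1/D$, then $Z_q$ is a Brownian motion. In this case \cite[Theorem $1'$]{BM} gives the finite-dimensional limits, and tightness follows from \eqref{eq:max} because $\|\Sigma_p(k)\|_4\le Cd_{n,p}(k/n)^{1/3}$ for $k\le n$. We set $Z_0(t)=t$ and $\lambda_0=1$.

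\subsection{Classes of functions and independent data}

Let $\mu$ be the law of $V_j=(Y_j,\varepsilon_j)$, and let $V_1^*,V_2^*,\dots$ be i.i.d.\ with law $\mu$. We write $\mu(f)$ for integrals and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. For $f\in L^2(\mu)$ define
\[
J_q(f)=\E f(V_0)H_q(Y_0),\qquad f^\circ(y,e)=f(y,e)-\sum_{q=0}^p\frac{J_q(f)}{q!}H_q(y).
\]
Throughout, a \emph{class} is a countable set $\cG$ of measurable functions that is bounded in $L^2(\mu)$ and satisfies $\sup_{f\in\cG}|f(v)|<\infty$ for each $v$. Countability serves to make suprema measurable. The Hermite rank of $\cG$ is the least $m\ge1$ such that $J_m$ does not vanish on $\cG$, with $m=\infty$ if there is none.

Put $G_n^*(f)=\sum_{j\le n}(f(V_j^*)-\mu(f))$. The class is \emph{$\mu$-Donsker} if $n^{-1/2}G_n^*$ converges weakly in $\ell^\infty(\cG)$ to a tight limit. We use three facts from \cite{VW}.
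\begin{itemize}
\item Processes with tight marginals are asymptotically tight if and only if, for each $\epsilon>0$, there is a finite partition of the index set such that the largest oscillation within a cell exceeds $\epsilon$ with probability eventually less than $\epsilon$ (Theorem 1.5.6).
\item A $\mu$-Donsker class is totally bounded in $L^2(\mu)$ and satisfies (Lemma 2.3.11)
\begin{equation}\label{eq:donsker}
\lim_{\epsilon\to0}\limsup_{n\to\infty}n^{-1/2}\E\sup_{\|f-f'\|_2<\epsilon}|G_n^*(f)-G_n^*(f')|=0.
\end{equation}
\item For independent centered processes $\zeta_i$, with $|\cdot|$ the supremum norm and $r>1$, Hoffmann-J{\o}rgensen's inequality holds (Proposition A.1.6):
\begin{equation}\label{eq:HJ}
\Big\|\,\big|\textstyle\sum_i\zeta_i\big|\,\Big\|_r\le C_r\Big(\E\big|\sum_i\zeta_i\big|+\big\|\max_i|\zeta_i|\big\|_r\Big).
\end{equation}
\end{itemize}

\section{Limit theorems and the change-point problem}\label{sec:main}

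\subsection{The empirical process for LMSV}

The sequential empirical process $G_n(f,t)=\sum_{j=1}^{\nt}(f(V_j)-\mu(f))$ can be written as
\begin{equation}\label{eq:exp}
G_n(f,t)=\sum_{q=1}^p\frac{J_q(f)}{q!}\Sigma_q(\nt)+\sqrt n\,K_n(f,t),\qquad
K_n(f,t)=\frac1{\sqrt n}\sum_{j=1}^{\nt}f^\circ(V_j).
\end{equation}
Let $\Gamma(f,f')=\sum_{k\in\Z}\E f^\circ(V_0)f'^\circ(V_k)$. The series converges absolutely by Lemma \ref{lem:fidi} below.

\begin{theorem}\label{thm:main}
Assume the LMSV model, and let $\cG$ be a class with Hermite rank $m$.
\begin{enumerate}
\item[(a)] $K_n$ converges weakly in $\ell^\infty(\cG\times[0,1])$ to a tight limit if and only if $\cG$ is $\mu$-Donsker. In that case the limit $K$ is centered Gaussian with
\[
\Cov(K(f,t),K(f',t'))=\min(t,t')\,\Gamma(f,f'),
\]
and $K_n$ is asymptotically equicontinuous with respect to $\|f-f'\|_2+|t-t'|$.
\item[(b)] Let $m\le p$. Then
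\[
\frac1{d_{n,m}}G_n(f,t)\Rightarrow\frac{J_m(f)}{m!}Z_m(t)\quad\text{in }\ell^\infty(\cG\times[0,1])
\]
if and only if $\E\sup_{f\in\cG}|G_n^*(f)|=o(d_{n,m})$.
\end{enumerate}
\end{theorem}

If $m>p$, then $K_n=n^{-1/2}G_n$. The theorem therefore gives a necessary and sufficient condition for the limit theorem for $G_n$ in every regime. The proof is in Section \ref{sec:proof}.

Now let $\psi$ be measurable, $\xi(y,e)=\psi(\sigma(y)e)$ and $f_x=1_{\{\xi\le x\}}$. Let $F$ be the distribution function of $\psi(X_1)=\xi(V_1)$. We write $x$ in place of $f_x$ in $G_n$, $K_n$, $K$ and $J_q$.

\begin{corollary}\label{cor:edf}
Assume the LMSV model, and let $m$ be the Hermite rank of $\{f_x\}$. In the uniform topology on $[-\infty,\infty]\times[0,1]$ we have $K_n\Rightarrow K$, and:
\begin{enumerate}
\item if $m\le p$, in particular if $mD<1$, then $d_{n,m}^{-1}G_n(x,t)\Rightarrow J_m(x)Z_m(t)/m!$;
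\item if $m>p$, in particular if $mD>1$, then $n^{-1/2}G_n(x,t)\Rightarrow K(x,t)$.
\end{enumerate}
If $F$ has infinite support, then $K$ is not identically zero, so the order $\sqrt n$ in \eqref{eq:exp} is exact.
\end{corollary}

\begin{proof}
The class $\{f_x:x\in\mathbb Q\cup\{\pm\infty\}\}$ is $\mu$-Donsker by Donsker's theorem. Restriction to these indices is an isometry on bounded functions that are right-continuous in $x$. Hence Theorem \ref{thm:main} and \eqref{eq:orders} give the limits.

If the support is infinite, take disjoint intervals $(x_i,x_i']$, $i\ge1$, of positive mass, and let $u_i$ be $f_{x_i'}-f_{x_i}$ divided by its norm. The $u_i$ are orthonormal, so $J_q(u_i)\to0$ for each $q$ and $\|u_i^\circ\|_2\to1$. By \eqref{eq:cov} below and dominated convergence, $\Gamma(u_i,u_i)\to1$.
\end{proof}

For $1\le q<m_\sigma$ we have $\E(H_q(Y_0)\mid\sigma(Y_0))=0$, so $m\ge m_\sigma$. Thus Corollary \ref{cor:edf} contains Theorem 3.3 of \cite{BK}, whose limit is zero when $m>m_\sigma$.

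\subsection{CUSUM and Wilcoxon tests for LMSV}

We consider both tests under the hypothesis of stationarity, and denote by $B^\circ$ a Brownian bridge. Suppose that $\E\psi^2(X_1)<\infty$, and let $m$ be the Hermite rank of $\{\xi\}$. By Theorem \ref{thm:main}, the CUSUM process $G_n(\xi,t)-n^{-1}\nt G_n(\xi,1)$ has the following limits. If $m\le p$, it converges to $J_m(\xi)(Z_m(t)-tZ_m(1))/m!$ after division by $d_{n,m}$. If $m>p$, it converges to $\Gamma(\xi,\xi)^{1/2}B^\circ$ after division by $\sqrt n$.

The Wilcoxon statistic is $\sup_t|W_n(t)|$, where
\[
W_n(t)=\sum_{i=1}^{\nt}\sum_{j=\nt+1}^nw(V_i,V_j),\qquad w(v,v')=\tfrac12\sign(\xi(v')-\xi(v)).
\]
For continuous $F$ this is almost surely the statistic of \cite{BK}. Indeed, the inequality $\beta_k<1$ in Lemma \ref{lem:fidi} shows that the law of $V_k$ given $V_0$ has a $\mu$-density, so there are no ties. Define
\[
g_q(v')=\int w(v,v')H_q(y)\,\mu(dv),\qquad w_{ql}=J_l(g_q),\qquad s=\inf\{q+l:w_{ql}\ne0\},
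\]
where $y$ is the first coordinate of $v$ and $\inf\emptyset=\infty$. Note that $w_{ql}=-w_{lq}$, and that $g_0=F(\xi)-\frac12$ for continuous $F$.

\begin{corollary}\label{cor:wil}
Assume the LMSV model. Uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:wil}
W_n(t)=\sum_{q,l=0}^p\frac{w_{ql}}{q!\,l!}\Sigma_q(\nt)\Sigma_l(n)-n^{3/2}\big(K_n(g_0,t)-tK_n(g_0,1)\big)+o_P(n^{3/2}).
\end{equation}
Consequently, in the uniform topology:
\begin{enumerate}
\item if $sD<1$, then $\displaystyle\frac{W_n(t)}{n^2\gamma(n)^{s/2}}\Rightarrow\sum_{q+l=s}\frac{\lambda_q\lambda_lw_{ql}}{q!\,l!}Z_q(t)Z_l(1)$;
\item if $s>p$, then $n^{-3/2}W_n\Rightarrow\Gamma(g_0,g_0)^{1/2}B^\circ$;
\item if $s=p=1/D$, then $(nd_{n,p})^{-1}W_n\Rightarrow (|w_{0p}|/p!)\,B^\circ$.
\end{enumerate}
\end{corollary}

In case 3 with $w_{0p}=0$, the first term of \eqref{eq:wil} has the scale $n^{3/2}L(n)^{p/2}$. Which term dominates then depends on $L$, and we give only the expansion. We also do not claim that $\Gamma(g_0,g_0)>0$ in every model.

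\begin{proof}
Let $k=\nt$, and extend $w$ bilinearly to signed measures. Write $\sum_{j\le k}\delta_{V_j}=P_k+D_k$ with $P_k=\sum_{q=0}^p\Sigma_q(k)H_q\,\mu/q!$. Then $D_k(f)=\sqrt nK_n(f,t)$ and $D_k(1)=0$. By antisymmetry, $W_n(t)=w(P_k+D_k,P_n+D_n)$. The term $w(P_k,P_n)$ is the double sum in \eqref{eq:wil}. The mixed terms equal
\[
\sum_{q=0}^p\frac1{q!}\big(\Sigma_q(k)D_n(g_q)-\Sigma_q(n)D_k(g_q)\big).
\]
The $g_q$ are bounded, so $\max_k|D_k(g_q)|=O_P(\sqrt n)$ by Theorem \ref{thm:main}. The summand $q=0$ gives the second term of \eqref{eq:wil}, and the others are $o_P(n^{3/2})$ by \eqref{eq:herm}.

Finally, $w(D_k,D_n)=D_n(\phi_k\circ\xi)$ with $\phi_k(x)=\frac12D_k(1_{\{\xi\le x\}}+1_{\{\xi<x\}})$. Fix $\epsilon>0$. Partition $\R$ into finitely many cells, each a point or an open interval of small $F$-mass. By equicontinuity this can be done so that, with probability at least $1-\epsilon$ for large $n$, every $\phi_k$ oscillates by at most $\epsilon\sqrt n$ on each cell. We have $\sup_{k,x}|\phi_k(x)|=O_P(\sqrt n)$ and $D_n(1_{\{\xi\in I\}})=O_P(\sqrt n)$ for each cell $I$. The total variation of $D_n$ is at most $2n+o_P(n)$. On the above event, therefore,
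\[
\max_k|w(D_k,D_n)|\le\epsilon\sqrt n\,(2n+o_P(n))+O_P(n).
\]
This proves \eqref{eq:wil}.

By \eqref{eq:herm}, the term $(q,l)$ of the double sum is $O_P(n^2\gamma(n)^{(q+l)/2})$ if $q,l<1/D$. If one index equals $1/D$, the term is $O_P(nd_{n,p})$ when the other index is $0$, and $o_P(n^{3/2})$ otherwise. Case 1 now follows from joint convergence in \eqref{eq:herm}. In case 2 all nonzero terms have $q+l>p$ and $q,l\ge1$. They are $o_P(n^{3/2})$, because
\[
n\gamma(n)^{p+1}\le C\sum_{k=n}^{2n}\gamma(k)^{p+1}\to0.
\]
In case 3, Karamata's theorem gives $n\gamma(n)^p=o(\sum_{k=1}^n\gamma(k)^p)$, so only the terms $(0,p)$ and $(p,0)$ survive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By the conditional quantile transform, we may assume that $\varepsilon_j$ is a fixed function of $(\eta_j,\eta_j')$, where $(\eta_j')$ is an independent copy of $(\eta_j)$. From now on we put $V_j=(Y_j,\eta_j,\eta'_j)$ and regard all functions as defined on $\R^3$, with $\mu$ the standard Gaussian measure. This changes neither $J_q(f)$ nor the laws of the processes above. Let $\cF_j$ be generated by $(\eta_i,\eta_i')$, $i\le j$.

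The products $h_\alpha=h_{\alpha_1}\otimes h_{\alpha_2}\otimes h_{\alpha_3}$ form an orthonormal basis of $L^2(\mu)$. We put $|\alpha|=\alpha_1+\alpha_2+\alpha_3$ and identify $h_q$ with $h_{(q,0,0)}$. Then $f^\circ$ is the projection of $f$ onto the orthogonal complement $L^2_\circ$ of $h_0,\dots,h_p$.

For a class $\cU\subset L^2_\circ$ define
\[
S_k(u)=\sum_{j\le k}u(V_j),\qquad S_k^*(u)=\sum_{j\le k}u(V_j^*),\qquad
\Lambda=\sup_{u\in\cU}|u|,\qquad\tau=\sup_{u\in\cU}\|u\|_2 .
\]
For a process $S$ indexed by $\cU$ we write $|S|=\sup_{u\in\cU}|S(u)|$. Put
\[
\frac1r=1-\frac D8,\qquad\frac1{r'}=1-\frac D4,\qquad\cE(n)=\big\|\,|S_n^*|\,\big\|_r .
\]
The function $\cE$ is nondecreasing by Jensen's inequality, and it is subadditive. Constants $C$ may depend on $(c_k)$, but not on $n$ or on the class. The theorem will follow from a two-sided comparison.

\begin{proposition}\label{prop:comp}
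Let either $a_n=\sqrt n$ and $\bar\tau=\tau$, or $a_n=d_{n,q}$ with $1\le q\le p$ and $\bar\tau=0$. There is $\delta>0$, not depending on $\cU$, with the following property. Suppose that, for some $M>0$, one of the conditions
\[
\text{\rm(A)}\quad\E|S_n^*|\le Ma_n,\qquad\qquad
\text{\rm(B)}\quad P\Big(\max_{k\le n}|S_k|>Ma_n\Big)\le\delta
\]
holds for all large $n$. Then $\|\Lambda\|_{r'}<\infty$ and
\[
\limsup_{n\to\infty}\frac1{a_n}\Big(\cE(n)+\big\|\max_{k\le n}|S_k|\big\|_r\Big)\le C(M+\bar\tau).
\]
\end{proposition}

\paragraph{Finite-dimensional distributions.}
The power series $c(z)=\sum_kc_kz^k$ is not rational. Otherwise, being square integrable on the unit circle, it would have no pole in the closed disc, and $c_k$ and $\gamma(k)$ would decay exponentially.

\begin{lemma}\label{lem:fidi}
For $k\ge1$ let $\beta_k=(\gamma(k)^2+c_k^2)^{1/2}$. Then $\beta_k<1$, $\sum_k\beta_k^{p+1}<\infty$, and for $u,u'\in L^2_\circ$,
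\begin{equation}\label{eq:cov}
|\E u(V_0)u'(V_k)|\le\|u\|_2\Big(\sum_{q>p}\beta_k^{2q}\langle u',h_q\rangle^2\Big)^{1/2}\le\beta_k^{p+1}\|u\|_2\|u'\|_2 .
\end{equation}
The finite-dimensional distributions of $K_n$ converge to the Gaussian laws described in Theorem \ref{thm:main}(a).
\end{lemma}

\begin{proof}
We have $\E(Y_k\mid V_0)=\gamma(k)Y_0+c_k\eta_0=\beta_k\zeta$ with $\zeta$ standard normal. Thus $\beta_k\le1$, and equality would give $c(z)=z^k(\gamma(k)c(z)+c_k)$, making $c$ rational. Summability holds by the definition of $p$ and because $p+1\ge2$. The identities
\[
\E(u'(V_k)\mid\cF_{k-1})=\sum_{q>p}\langle u',h_q\rangle h_q(Y_k),\qquad
\E(h_q(Y_k)\mid V_0)=\beta_k^qh_q(\zeta)
\]
yield \eqref{eq:cov}. It follows that the covariances of $K_n$ converge to the stated limits and that $\|S_n(u)\|_2\le C\|u\|_2\sqrt n$.

It therefore suffices to treat finitely many basis functions $h_\alpha\in L^2_\circ$. Each variable $n^{-1/2}S_{\nt}(h_\alpha)$ lies in a fixed Wiener chaos and is asymptotically normal. For $\alpha=(q,0,0)$ with $q>p$, this is the Breuer--Major theorem \cite{BM}. For the other $\alpha$, the summands are stationary ergodic martingale differences, and the martingale central limit theorem applies. By the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP}, asymptotically normal variables in fixed chaoses with convergent covariances are jointly asymptotically normal.
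\end{proof}

\paragraph{Passing to a subsequence.}
We shall work along arithmetic progressions with a large step $\ell$. For the necessity of our conditions we must exclude cancellation between different progressions. This is the purpose of the next lemma, which is proved in Section \ref{sec:supp}.

\begin{lemma}\label{lem:smooth}
Let $\mathcal B$ be generated by $V_j$, $j\in\ell\Z$. For every sufficiently large $\ell$ there are $\theta\in[\frac12,1)$ and $C$ such that, for all $n$ and all $h_\alpha\in L^2_\circ$,
\[
\Big\|\sum_{j\le n\ell,\ \ell\nmid j}\E(h_\alpha(V_j)\mid\mathcal B)\Big\|_2\le C\theta^{|\alpha|}\sqrt n .
\]
\end{lemma}

Put
\[
\kappa=\frac1{4(p+1)},\qquad\nu=\frac{1+8/D}{\kappa},\qquad b_n=\lceil n^{1-\kappa}\rceil .
\]
Fix $\ell$ so large that Lemma \ref{lem:smooth} applies and that $\rho=(\sum_{k\ge\ell}c_k^2)^{1/2}$ satisfies $0<\rho\le1/(2\nu)$. We shall also use the quantity
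\[
\tau_0=\sum_\alpha\theta^{|\alpha|}\sup_{u\in\cU}|\langle u,h_\alpha\rangle|\le C\tau .
\]

\paragraph{Poisson embedding.}
The variables $\tilde Y_j=\rho^{-1}\sum_{k\ge\ell}c_k\eta_{j-k}$ are standard normal and $\cF_{j-\ell}$-measurable. Their covariance function is $\tilde\gamma(k)=\rho^{-2}(\gamma(k)-\sum_{i<\ell}c_ic_{i+k})$ for $k\ge0$, so $\sum_k|\tilde\gamma(k)|^{p+1}<\infty$.

Fix $j_0\in\{1,\dots,\ell\}$ and let $(z_i,v_i)=(\tilde Y_j,V_j)$ with $j=j_0+(i-1)\ell$. Given $\cF_{j-\ell}$, the variable $Y_j$ is $N(\rho z_i,1-\rho^2)$ and independent of $(\eta_j,\eta_j')$. By Mehler's formula, the law of $v_i$ given $z_1,\dots,z_i,v_1,\dots,v_{i-1}$ has the positive $\mu$-density
\[
\varphi_i=\sum_{q\ge0}\rho^qh_q(z_i)h_q .
\]

Let $\Pi$ be a Poisson process on $\R^3\times(0,\infty)$ with intensity $\mu(dv)\,dx$. Proposition 4.1 of \cite{PT} states the following for a positive $\mu$-density $\varphi$. The minimum $e$ of $x/\varphi(v)$ over $(v,x)\in\Pi$ is attained at a unique point $(\hat v,\hat x)$. The variable $\hat v$ has density $\varphi$, and $e$ is standard exponential. The other points, moved to $(v,x-e\varphi(v))$, form a Poisson process with the original intensity. These three objects are independent.

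We apply this recursively. At step $i$ we draw $z_i$ from its conditional law given the earlier pairs, using auxiliary randomness. We then extract $(v_i,e_i)$ from the remaining Poisson process with $\varphi=\varphi_i$. This produces a copy of $(z_i,v_i)_{i\ge1}$ and an independent sequence $(e_i)$ of i.i.d.\ standard exponential variables. Let $T_k=\sum_{i\le k}e_i\varphi_i$, and let $\mathcal A_k$ be generated by $(z_i,v_i,e_i)_{i\le k}$. By induction:
\begin{itemize}
\item[(P1)] the points of $\Pi$ with $x\le T_k(v)$ are $(v_i,T_i(v_i))$, $i\le k$;
\item[(P2)] given $\mathcal A_k$, the other points form a Poisson process with intensity $\mu(dv)\,dx$ on $\{x>T_k(v)\}$.
\end{itemize}
For a function or constant $T\ge0$ put
\[
N[T](u)=\sum_{(v,x)\in\Pi,\ x\le T(v)}u(v)-\mu(uT).
\]
By (P1) we obtain the decomposition
\begin{equation}\label{eq:dec}
\sum_{i\le k}u(v_i)=N[T_k](u)+R_k(u),\qquad R_k(u)=\mu(uT_k).
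\end{equation}

On $\cU$, the process $N[n]$ has the law of $S^*_{\pi_n}$, where $\pi_n$ is an independent Poisson variable with mean $n$. Now $\E|S_k^*|$ is nondecreasing, $\inf_nP(\pi_n\ge n)>0$, and $\cE(k)\le(1+k/n)\cE(n)$. Hence
\begin{equation}\label{eq:pois}
\E|S_n^*|\le C\E|N[n]|,\qquad\big\|\,|N[n]|\,\big\|_r\le C\cE(n).
\end{equation}

\paragraph{Long memory part.}
We bound $R_k$ and show that the random function $T_n$ is close to the constant $n$.

\begin{lemma}\label{lem:lm}
Let $\Xi_n=(|T_n-n|-b_n)_+$. Then
\[
\big\|\max_{k\le n}|R_k|\big\|_2\le C\tau_0\sqrt n,\qquad
\E\mu(\Xi_n)\le Cn^{-8/D},\qquad\E\mu(\Xi_n^{8/D})\le C.
\]
\end{lemma}

\begin{proof}
We have $T_k-k=\sum_{q\ge0}\rho^qA_q(k)h_q$, where $A_0(k)=\sum_{i\le k}(e_i-1)$ and
\[
A_q(k)=\sum_{i\le k}(e_i-1)h_q(z_i)+\sum_{i\le k}h_q(z_i),\qquad q\ge1.
\]
The first sum is a martingale and the second lies in the $q$-th chaos. Burkholder's inequality and hypercontractivity give $\|A_0(k)\|_\nu\le C\sqrt k$ and
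\[
\|A_q(k)\|_\nu\le C\nu^{q/2}\Big(k\sum_{|j|<k}|\tilde\gamma(j\ell)|^q\Big)^{1/2},\qquad q\ge1 .
\]
For $q>p$ the right-hand side is at most $C\nu^{q/2}\sqrt k$. Since $A_q$ has stationary increments, \eqref{eq:max} yields $\|\max_{k\le n}|A_q(k)|\|_2\le C\nu^{q/2}\sqrt n$. The first assertion follows from $R_k(u)=\sum_{q>p}\rho^q\langle u,h_q\rangle A_q(k)$ and $\rho\sqrt\nu\le\theta$.

H\"older's inequality gives $\sum_{|j|<n}|\tilde\gamma(j\ell)|\le Cn^{p/(p+1)}$. Hence $\|A_q(n)\|_\nu\le C\nu^{q/2}n^{1-2\kappa}$ for all $q\ge0$, and
\[
\big(\E\mu(|T_n-n|^\nu)\big)^{1/\nu}\le Cn^{1-2\kappa}\sum_{q\ge0}(\rho\nu)^q\le Cn^{1-2\kappa}.
\]
For $1\le a\le\nu$ we have $\Xi_n^a\le b_n^{a-\nu}|T_n-n|^\nu$, so $\E\mu(\Xi_n^a)\le Cn^{a-\kappa\nu}$. It remains to take $a=1$ and $a=8/D$.
\end{proof}

\paragraph{Martingale part.}
The following lemma takes the place of a chaining argument.

\begin{lemma}\label{lem:mart}
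If $\|\Lambda\|_{r'}<\infty$, then
\begin{align}
\big\|\max_{k\le n}|N[T_k]|\big\|_r&\le C\big(\cE(n)+\|\Lambda\|_{r'}\big),\label{eq:m1}\\
\E|N[T_n]-N[n]|&\le C\big(\cE(b_n)+\|\Lambda\|_{r'}\big).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Write $b=b_n$ and $n'=n+b\le2n$. The variable $N[T_k\wedge n'](u)$ is $\mathcal A_k$-measurable by (P1). Its difference from $N[n'](u)$ is a compensated sum over $\{T_k(v)<x\le n'\}$, which is conditionally centered by (P2). Thus, for every $u\in L^2(\mu)$,
\begin{equation}\label{eq:stop}
N[T_k\wedge n'](u)=\E\big(N[n'](u)\mid\mathcal A_k\big).
\end{equation}
Consequently $|N[T_k\wedge n']|\le\E(|N[n']|\mid\mathcal A_k)$. Doob's inequality and \eqref{eq:pois} give
\[
\big\|\max_{k\le n}|N[T_k\wedge n']|\big\|_r\le C\cE(n).
\]

Next we remove the truncation. Let $\Omega_n$ be the event that $\Pi$ has a point with $n'<x\le T_n(v)$. By (P1) and \eqref{eq:stop} with $u=1$, the expected number of such points is
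\[
n-\E\mu(T_n\wedge n')=\E\mu((T_n-n')_+)\le\E\mu(\Xi_n),
\]
where we used $\E\mu(T_n)=n$. So $P(\Omega_n)\le Cn^{-8/D}$. For $k\le n$,
\[
|N[T_k]-N[T_k\wedge n']|\le1_{\Omega_n}\sum_{i\le n}\Lambda(v_i)+\mu(\Lambda\Xi_n).
\]
Each $v_i$ has law $\mu$. By H\"older's inequality and Lemma \ref{lem:lm}, the $L^r$-norm of the right-hand side is at most
\begin{equation}\label{eq:over}
n\|\Lambda\|_{r'}P(\Omega_n)^{D/8}+\|\Lambda\|_r\big(\E\mu(\Xi_n^{8/D})\big)^{D/8}\le C\|\Lambda\|_{r'}.
\end{equation}
This proves \eqref{eq:m1}.

Since $\E|N[n']-N[n]|\le C\cE(b)$, and in view of \eqref{eq:over}, it suffices for \eqref{eq:m2} to bound $N[n']-N[T_n\wedge n']$. Given $\mathcal A_n$, this process has the law of $N'[(n'-T_n)_+]$, where $N'$ is built from an independent copy of $\Pi$. Jensen's inequality gives
\[
\E\big|N'[(n'-T_n)_+\wedge2b]\big|\le\E|N'[2b]|\le C\cE(b).
\]
The part above level $2b$ has height $(n-b-T_n)_+\le\Xi_n$. It contributes at most $2\E\mu(\Lambda\Xi_n)\le C\|\Lambda\|_{r'}$.
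\end{proof}

\paragraph{Comparison with independent data.}
Assume for the moment that $\|\Lambda\|_{r'}<\infty$. Applying \eqref{eq:dec} and Lemmas \ref{lem:lm} and \ref{lem:mart} to each of the $\ell$ progressions, we obtain
\begin{equation}\label{eq:upper}
\big\|\max_{k\le n\ell}|S_k|\big\|_r\le C\big(\cE(n)+\tau\sqrt n+\|\Lambda\|_{r'}\big).
\end{equation}
For the opposite direction take $j_0=\ell$ and write
\[
\sum_{i\le n}u(V_{i\ell})=\E(S_{n\ell}(u)\mid\mathcal B)-\sum_\alpha\langle u,h_\alpha\rangle\sum_{j\le n\ell,\ \ell\nmid j}\E(h_\alpha(V_j)\mid\mathcal B).
\]
By Lemma \ref{lem:smooth}, the expected supremum of this process is at most $\E|S_{n\ell}|+C\tau_0\sqrt n$. Together with \eqref{eq:dec}, \eqref{eq:pois}, \eqref{eq:m2} and Lemma \ref{lem:lm}, this gives
\begin{equation}\label{eq:lower}
\E|S_n^*|\le C\big(\E|S_{n\ell}|+\cE(b_n)+\tau_0\sqrt n+\|\Lambda\|_{r'}\big).
\end{equation}

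\begin{proof}[Proof of Proposition \ref{prop:comp}]
Take $\delta\le1/4$. We first show that either condition implies
\begin{equation}\label{eq:env}
n\,\mu(\Lambda>CMa_n)\le1\quad\text{for all large }n.
\end{equation}
Under (A), Doob's inequality and $\Lambda(V_i^*)\le|S_i^*|+|S_{i-1}^*|$ show that $\max_{i\le n}\Lambda(V_i^*)\le4Ma_n$ with probability at least $1/2$. By independence, \eqref{eq:env} follows.

Under (B), we have $\max_{i\le n}\Lambda(v_i)\le2Ma_{n\ell}$ with probability at least $3/4$. By (P2), the probability that $\Pi$ has a point with $T_n(v)<x\le n-b_n$ is at most $\E\mu(\Xi_n)=o(1)$. By (P1), therefore,
\[
\exp\big(-(n-b_n)\mu(\Lambda>2Ma_{n\ell})\big)\ge\tfrac34-o(1).
\]
Since $a_{n\ell}\le Ca_n$, we again obtain \eqref{eq:env}.

The sequence $a_n$ is regularly varying with index at most $1-D/2$. By Potter's bound, $a_{kn}\le2k^{1-D/3}a_n$ for all $k\ge1$ and large $n$. Applying \eqref{eq:env} at $kn$ gives $n\mu(\Lambda>CMk^{1-D/3}a_n)\le1/k$. As $1-D/3<1/r'$, we conclude that $\|\Lambda\|_{r'}<\infty$ and $\|\max_{i\le n}\Lambda(V_i^*)\|_r\le CMa_n$. By \eqref{eq:HJ}, for large $n$,
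\begin{equation}\label{eq:HJ2}
\cE(n)\le C\big(\E|S_n^*|+Ma_n\big).
\end{equation}
Under (A), the assertion follows from \eqref{eq:HJ2} and \eqref{eq:upper}.

Under (B), H\"older's inequality and \eqref{eq:upper} give
\[
\E|S_{n\ell}|\le Ma_{n\ell}+C\delta^{D/8}\big(\cE(n)+\tau\sqrt n+\|\Lambda\|_{r'}\big).
\]
Insert this into \eqref{eq:lower} and then into \eqref{eq:HJ2}. If $\delta$ is small enough, the finite term $C\delta^{D/8}\cE(n)$ can be absorbed on the left. For large $n$ this leaves
\[
\cE(n)\le C\big(Ma_n+\tau\sqrt n+\|\Lambda\|_{r'}+\cE(b_n)\big).
\]
Since $a_{b_n}/a_n\to0$, induction shows that $\cE(n)/a_n$ is bounded. Then $\cE(b_n)=o(a_n)$, so $\limsup_n\cE(n)/a_n\le C(M+\bar\tau)$. Another application of \eqref{eq:upper} completes the proof.
\end{proof}

\paragraph{Conclusion.}
Let $\cU=\{f^\circ:f\in\cG\}$. The difference
\begin{equation}\label{eq:fin}
G_n^*(f)-S_n^*(f^\circ)=\sum_{q=1}^p\langle f,h_q\rangle\sum_{j\le n}h_q(V_j^*)
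\end{equation}
has expected supremum at most $p\sqrt n\sup_f\|f\|_2$, and it is asymptotically tight after division by $\sqrt n$.

\emph{Sufficiency in (a).} Apply Proposition \ref{prop:comp}(A) to the class $\{f^\circ-f'^\circ:f,f'\in\cG,\ \|f-f'\|_2<\epsilon\}$. By \eqref{eq:donsker} and \eqref{eq:fin},
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}\E\sup_t\sup_{\|f-f'\|_2<\epsilon}|K_n(f,t)-K_n(f',t)|=0 .
\]
As $\cG$ is totally bounded, it remains to check equicontinuity in $t$ for a fixed $u\in L^2_\circ$. If $u$ is a polynomial, then $\|S_k(u)\|_4\le C_u\sqrt k$ by \eqref{eq:cov} and hypercontractivity, and \eqref{eq:max} applies. Polynomials are dense in $L^2_\circ$, and Proposition \ref{prop:comp}(A) for a single function gives
\[
\limsup_nn^{-1/2}\E\max_{k\le n}|S_k(u-u')|\le C\|u-u'\|_2 .
\]
So equicontinuity extends to all $u$. Lemma \ref{lem:fidi} identifies the limit.

\emph{Necessity in (a).} If $K_n$ has a tight weak limit, then (B) holds with $a_n=\sqrt n$ and some $M$. Hence $\|\Lambda\|_{r'}<\infty$, $\cE(n)=O(\sqrt n)$, and $n^{-1/2}|S_n|$ is bounded in $L^r$.

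Fix $\epsilon>0$. For a finite partition of $\cG$, let $\cU'$ consist of the differences $f^\circ-f'^\circ$ with $f,f'$ in the same cell. By asymptotic tightness and the $L^r$-bound, the partition can be chosen so that
\[
\limsup_nn^{-1/2}\E\sup_{u\in\cU'}|S_{n\ell}(u)|\le\epsilon .
\]
Refining it according to the values of finitely many coefficients $\langle f^\circ,h_\alpha\rangle$, we may also assume that $\tau_0\le\epsilon$ for $\cU'$. Since $\cE(b_n)=o(\sqrt n)$, inequality \eqref{eq:lower} for $\cU'$ yields
\[
\limsup_nn^{-1/2}\E\sup_{u\in\cU'}|S_n^*(u)|\le C\epsilon .
\]
Thus $n^{-1/2}S_n^*(f^\circ)$ is asymptotically tight. By \eqref{eq:fin} so is $n^{-1/2}G_n^*$, and $\cG$ is $\mu$-Donsker.

\emph{Part (b).} By \eqref{eq:orders} and \eqref{eq:herm}, the Hermite sum in \eqref{eq:exp}, divided by $d_{n,m}$, converges to $J_m(f)Z_m(t)/m!$. So the stated convergence holds if $\max_{k\le n}|S_k|=o_P(d_{n,m})$. Conversely, suppose that it holds. Then $S_{\nt}(f^\circ)/d_{n,m}$ is a difference of asymptotically tight processes, and its marginals tend to zero by Lemma \ref{lem:fidi}. Hence it tends to zero uniformly in probability.

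By Proposition \ref{prop:comp} with $M$ arbitrarily small, $\max_{k\le n}|S_k|=o_P(d_{n,m})$ is equivalent to $\E|S_n^*|=o(d_{n,m})$. By \eqref{eq:fin} and \eqref{eq:orders}, this is equivalent to $\E\sup_f|G_n^*(f)|=o(d_{n,m})$. \qed

\section{Examples}\label{sec:ex}

\subsection{Change in the mean}\label{sec:mean}

Let $\psi(x)=x$, let $F$ be continuous, and let $\varepsilon_0$ have a symmetric law. Changing the signs of both noise variables changes the sign of $w$. Hence all $w_{ql}$ vanish and $s=\infty$. The variables $g_0(V_j)=F(X_j)-\frac12$ are odd in $\varepsilon_j$, so they are martingale differences with variance $1/12$. Corollary \ref{cor:wil} gives
\[
n^{-3/2}\sup_t|W_n(t)|\Rightarrow\frac1{\sqrt{12}}\sup_t|B^\circ(t)|
\]
for every $D$, every such $\sigma$ and every form of leverage. The critical values for independent data are thus asymptotically valid. For normal noise, the theory in \cite{BK} gave only a degenerate limit in this situation.

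\subsection{Change in the variance}

Let $\psi(x)=x^2$, let $\sigma$ be even, for instance $\sigma(y)=y^2$, and let $D>1/2$. Then $m_\sigma D>1$, so Theorem 3.3 of \cite{BK} does not apply. Here $p=1$, and $J_1$ vanishes on functions of $\xi$. Therefore $m\ge2$ and $s\ge2$, and we obtain $n^{-1/2}G_n\Rightarrow K$ and $n^{-3/2}W_n\Rightarrow\Gamma(g_0,g_0)^{1/2}B^\circ$. If $\E X_1^4<\infty$, the CUSUM process divided by $\sqrt n$ converges to $\Gamma(\xi,\xi)^{1/2}B^\circ$.

\subsection{Change in the marginal distribution}

Let $F$ be continuous and $0<a<1/2$. Let $\cG$ consist of the functions $\phi(F(\xi))$, where $\phi$ runs through a countable, uniformly dense set of maps $[0,1]\to[0,1]$ with $|\phi(x)-\phi(x')|\le|x-x'|^a$. This class has the same Hermite rank $m$ as the half-lines, and $\E\sup_f|G_n^*(f)|$ is of exact order $n^{1-a}$. For the upper bound, approximation on dyadic intervals gives
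\[
\E\sup_f|G_n^*(f)|\le Cn^{1-a}+C\sqrt n\sum_{1\le 2^j\le n}2^{j(1/2-a)}\le Cn^{1-a}.
\]
For the lower bound, take $\phi$ close to the $a$-th power of the distance to the points $F(\xi(V_j^*))$, $j\le n$.

So $\cG$ is not Donsker. Nevertheless, if $mD<1$, Theorem \ref{thm:main}(b) shows that the non-central limit theorem holds uniformly over $\cG$ when $a>mD/2$, and that it fails when $a<mD/2$.

\section{Self-normalization}\label{sec:sn}

The centered partial sums of the mid-ranks of $\psi(X_1),\dots,\psi(X_n)$ equal $-W_n(k/n)$. For $0<t_1<t_2<1$, the self-normalized Wilcoxon statistic of \cite{Be} is therefore the Riemann sum version of $T(W_n)$, where
\[
T(x)=\sup_{t_1\le t\le t_2}\frac{|x(t)|}{\Big\{\int_0^t\big(x(u)-\frac utx(t)\big)^2du+\int_t^1\big(x(u)-\frac{1-u}{1-t}x(t)\big)^2du\Big\}^{1/2}} .
\]
The functional $T$ is scale invariant and almost surely continuous at $B^\circ$. Whenever the limit in case 2 or 3 of Corollary \ref{cor:wil} is nonzero, the statistic converges in distribution to $T(B^\circ)$. This law involves neither $D$ nor $\Gamma$.

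\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proof of Lemma \ref{lem:smooth}}\label{sec:supp}

Let $\mathcal H$ be the Gaussian Hilbert space spanned by all $\eta_j$ and $\eta_j'$. Let $\mathcal H_\ell$ be the closed span of the coordinates of $V_j$, $j\in\ell\Z$.

\begin{lemma}\label{lem:nondeg}
If $\ell$ is sufficiently large and $\ell\nmid j$, then no nonzero linear combination of the coordinates of $V_j$ belongs to $\mathcal H_\ell$.
\end{lemma}

\begin{proof}
By stationarity we may take $j=-e$ with $0<e<\ell$. The variable $\eta_j'$ is orthogonal to $\mathcal H_\ell$, $Y_j$ and $\eta_j$, so its coefficient must vanish and the sequence $(\eta_i')$ can be ignored. Identify $\sum_kx_k\eta_{-k}$ with $\sum_kx_kz^k$ in $L^2$ of the unit circle. We must show that $x=z^e(ac+b)$, with $(a,b)\ne(0,0)$, is not in the closed span of the functions $z^{i\ell}$ and $z^{i\ell}c$, $i\in\Z$.

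Let $\omega$ be a primitive $\ell$-th root of unity and put
\[
\Delta(x_1,x_2,x_3)(z)=\det\big(x_i(\omega^{k-1}z)\big)_{1\le i,k\le3}.
\]
The map $x\mapsto\Delta(1,c,x)$ is continuous from $L^2$ to $L^1$ and vanishes at $z^{i\ell}$ and $z^{i\ell}c$. So it suffices to show that the power series $\Delta(1,c,x)$ is nonzero.

Call the lowest exponent of a nonzero power series its order. If the span of $x_1,x_2,x_3$ has a basis of three elements whose orders are distinct modulo $\ell$, then $\Delta(x_1,x_2,x_3)\ne0$. Indeed, its lowest coefficient is a nonzero multiple of a Vandermonde determinant in three distinct powers of $\omega$.

Let $k_0\ge1$ be the order of $c$. Since $c$ is not rational, $1,z^{k_0},c,z^{k_0}c$ span a space $\mathcal V$ of dimension four. Its nonzero elements have only four different orders, and we take $\ell$ larger than all of them. By Gaussian elimination, $\Delta$ is then nonzero at any three linearly independent elements of $\mathcal V$.

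The order of $x$ is $e$ if $b\ne0$, and $e+k_0$ if $b=0$. So the orders of $1,c,x$ are distinct modulo $\ell$ except in two cases. If $b\ne0$ and $e=k_0$, then $1,c,x$ are linearly independent elements of $\mathcal V$. If $b=0$ and $e=\ell-k_0$, multiply all three functions by $z^{k_0}$ and take the factor $az^\ell$ out of the third row. This shows that $\Delta(1,c,x)$ equals $\Delta(z^{k_0},z^{k_0}c,c)$ up to a nonzero constant and a power of $z$. In both cases $\Delta(1,c,x)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $\pi$ be the orthogonal projection onto $\mathcal H_\ell$, and let $\iota_j:\R^3\to\mathcal H$ be the isometry $x\mapsto x\cdot V_j$. The operator norm $\|\pi\iota_j\|$ depends only on $j$ modulo $\ell$. By Lemma \ref{lem:nondeg} and compactness of the unit sphere, there is $\theta\in[\frac12,1)$ with $\|\pi\iota_j\|\le\theta$ whenever $\ell\nmid j$. For $k\ge1$, the only covariances between coordinates of $V_0$ and $V_k$ that can be nonzero are $\E Y_0Y_k=\gamma(k)$ and $\E\eta_0Y_k=c_k$. Hence $\|\iota_i^*\iota_j\|=\beta_{|i-j|}$, with $\beta_0=1$.

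Let $q=|\alpha|$ and $I=\{1\le j\le n\ell:\ell\nmid j\}$. If $q\le p$, the bound follows from \eqref{eq:cov}, since conditional expectation is a contraction and there are finitely many such $\alpha$.

Let $q>p$. The $q$-th chaos is isometric to the space of symmetric tensors in $\mathcal H^{\otimes q}$. Under this isometry $h_\alpha(V_j)$ corresponds to $\iota_j^{\otimes q}x$ for a unit tensor $x$ not depending on $j$, and $\E(\,\cdot\mid\mathcal B)$ acts as $\pi^{\otimes q}$ \cite[Chapter 4]{Ja}. Omitting the projection in the first $p+1$ factors can only increase the norm. Therefore
\begin{align*}
\Big\|\sum_{j\in I}\E(h_\alpha(V_j)\mid\mathcal B)\Big\|_2^2
&\le\sum_{i,j\in I}\Big\langle x,\big((\iota_i^*\iota_j)^{\otimes(p+1)}\otimes(\iota_i^*\pi\iota_j)^{\otimes(q-p-1)}\big)x\Big\rangle\\
&\le\theta^{2(q-p-1)}\sum_{i,j\in I}\beta_{|i-j|}^{p+1}\le C\theta^{2q}n .\qedhere
\end{align*}
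\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ar} Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.
\bibitem{BT} Bai, S. and Taqqu, M. S. (2013). Multivariate limit theorems in the context of long-range dependence. \emph{J. Time Series Anal.} 34, 717--743.
\bibitem{BH} Ben Hariz, S. (2026). A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.
\bibitem{BGP} de Bernardini, D. F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d.\ sequences. \emph{Stochastic Process. Appl.} 128, 3221--3252.
\bibitem{Be} Betken, A. (2016). Testing for change-points in long-range dependent time series by means of a self-normalized Wilcoxon test. \emph{J. Time Series Anal.} 37, 785--809.
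\bibitem{BD} Betken, A. and D\"uker, M.-C. (2022). Higher-order approximation for uncertainty quantification in time series analysis. arXiv:2211.01108.
\bibitem{BGK} Betken, A., Giraudo, D. and Kulik, R. (2020). Change-point tests for the tail parameter of long memory stochastic volatility time series. arXiv:2006.02667.
\bibitem{BK} Betken, A. and Kulik, R. (2017). Testing for change in stochastic volatility with long range dependence. arXiv:1706.06351. Journal version: \emph{J. Time Series Anal.} 40 (2019), 707--738. Theorem numbers refer to the preprint.
\bibitem{Bi} Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.
\bibitem{BCL} Breidt, F. J., Crato, N. and de Lima, P. (1998). The detection and estimation of long memory in stochastic volatility. \emph{J. Econometrics} 83, 325--348.
\bibitem{BM} Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
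\bibitem{Bu} Buchsteiner, J. (2016). The function-indexed sequential empirical process under long-range dependence. arXiv:1603.06760.
\bibitem{CM} Cs\"org\H{o}, S. and Mielniczuk, J. (1996). The empirical process of a short-range dependent stationary sequence under Gaussian subordination. \emph{Probab. Theory Related Fields} 104, 15--25.
\bibitem{DRT} Dehling, H., Rooch, A. and Taqqu, M. S. (2013). Non-parametric change-point tests for long-range dependent data. \emph{Scand. J. Statist.} 40, 153--173.
\bibitem{DRW} Dehling, H., Rooch, A. and Wendler, M. (2014). Two-sample U-statistic processes for long-range dependent data. arXiv:1404.0551.
\bibitem{DT} Dehling, H. and Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.
\bibitem{HH} Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.} 24, 992--1024.
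\bibitem{Ja} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{KS} Koul, H. L. and Surgailis, D. (2002). Asymptotic expansion of the empirical process of long memory moving averages. In \emph{Empirical Process Techniques for Dependent Data}. Birkh\"auser.
\bibitem{MPZ} Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.
\bibitem{MZ} Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.
\bibitem{NP} Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\bibitem{PT} Popov, S. and Teixeira, A. (2015). Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2545--2593.
\bibitem{Ta} Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.
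\bibitem{Ts} Tsirelson, B. (2006). Brownian local minima, random dense countable sets and random equivalence classes. arXiv:math/0601673.
\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{thebibliography}

\end{document}
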